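\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Gc}{\mathscr{G}}
\newcommand{\Lc}{\mathscr{L}}
\DeclareMathOperator{\exc}{exc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

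\title{Tjurina Numbers of Line Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ac$ be an arrangement of $d$ lines in the complex projective plane and let $r$ be the least degree of a Jacobian syzygy of $\Ac$. In 1999 du Plessis and Wall bounded the Tjurina number of a plane curve in terms of $d$ and $r$. In 2019 Dimca and Sticlaru conjectured that line arrangements attain this bound whenever $d/2\le r\le d-2$.

The conjecture was known for $d-r\le 70$, by computer calculations, and for $d$ up to about $4(d-r)$. We prove it for all $d$ and $r$. Our arrangements are defined over the rational numbers, and no computer is used.

As an application we determine all triples $(d,r,\tau)$ for which there is a line arrangement with invariants $d$ and $r$ and Tjurina number $\tau$.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

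\section{Introduction}

Let $C$ be a reduced curve of degree $d$ in the complex projective plane. Two basic invariants of $C$ are its global Tjurina number $\tau(C)$ and the least degree $r=r(C)$ of a non-zero syzygy among the partial derivatives of its equation. A theorem of du Plessis and Wall \cite[Thm.~3.2]{dPW} states that $\tau(C)\le\tau_{\max}(d,r)$, where
\[
\tau_{\max}(d,r):=
\begin{cases}
(d-1)(d-r-1)+r^2 & \text{if } r<d/2,\\
(d-1)(d-r-1)+r^2-\binom{2r-d+2}{2} & \text{if } r\ge d/2.
\end{cases}
\]

\begin{definition}[{\cite{DS}}]
A reduced plane curve $C$ of degree $d$ is \emph{maximal Tjurina of type $(d,r)$} if $r(C)=r$ and $\tau(C)=\tau_{\max}(d,r)$.
\end{definition}

For $r<d/2$ these are the free curves, and supersolvable line arrangements give examples of every type. For $r\ge d/2$, Dimca and Sticlaru showed that the module of Jacobian syzygies of such a curve has a linear resolution \cite[Thm.~3.1]{DS}. They conjectured in \cite[Conj.~1.2]{DS} that every type with $d/2\le r\le d-2$ is realized by a line arrangement; see also \cite[Conj.~1.6]{ADS} and the survey \cite{Dim23}. The condition $r\le d-2$ holds for every arrangement of at least two lines. Note that $\tau$ depends only on the intersection lattice of an arrangement, whereas $r$ does not \cite{Zie}.

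Put $k=d-r$. The conjecture was verified for $k=2$ and for $d\le 11$ in \cite{DS}. Linear resolutions for deformations of the Weyl arrangement of type $A_2$ had been found earlier by Abe, Faenzi and Vall\`es \cite{AFV}. Abe, Dimca and Sticlaru \cite{ADS} proved an addition theorem for maximal Tjurina arrangements and used it to settle, among others, the cases $k\le4$, $d\le 3k-2$, and $d\le 4k-3$ with $k$ odd. Very recently, Sticlaru \cite{Sti} obtained the range $d\le 4k-6$ and, by a computer search for each $k$, the cases $k\le 70$. For every larger $k$, all but finitely many degrees remained open.

We prove the conjecture in general.

\begin{theorem}
\label{Thm_Main}
For all integers $d$ and $r$ with $d/2\le r\le d-2$ there is a maximal Tjurina line arrangement of type $(d,r)$ whose lines are defined over $\QQ$.
\end{theorem}

Our arrangements consist of the line at infinity and of classes of parallel lines. A more precise statement is given in Theorem \ref{Thm_Main_sec}.

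The constructions in \cite{ADS} and \cite{Sti} add one line at a time, and each new line has to meet the previous ones in a prescribed number of points. Unwanted incidences make this hard to sustain when there are many classes. We overcome the difficulty in two steps.

Firstly, we give a criterion which treats many classes at once (Theorem \ref{Thm_Criterion}). It reduces the computation of $r$ to an interpolation problem at the triple points, and it does not require the arrangement to be built by additions.

Secondly, we construct arrangements which satisfy this criterion for any number of classes. For fewer than nine classes we rule out unwanted incidences by congruences modulo $2$ and $3$. From nine classes on we split some of the classes into two halves whose distance is a free parameter, and a general choice of the parameters does the job. The addition of single lines, in the form given to it in \cite{Sti}, then fills in the intermediate degrees.

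\bigskip

Line arrangements also obey a lower bound for $\tau$ which is stronger than the one for arbitrary curves. This was discovered by Dimca \cite{Dim20} and recently sharpened by Nasrollah Nejad and Nouri \cite[Main Thm.~1]{NN}. Our second theorem says that there are no further restrictions.

\begin{theorem}
\label{Thm_Geography}
Let $d$, $r$ and $\tau$ be integers with $0\le r\le d-2$. There is an arrangement $\Ac$ of $d$ lines in $\PP^2(\CC)$ with $r(\Ac)=r$ and $\tau(\Ac)=\tau$ if and only if
\[
\binom d2+\binom{d-r-1}{2}\ \le\ \tau\ \le\ \tau_{\max}(d,r).
\]
In that case the lines can be chosen to be defined over $\QQ$.
\end{theorem}

\begin{remarks}
(i) The two inequalities in Theorem \ref{Thm_Geography} are those of \cite{NN} and \cite{dPW}. What is new is the existence statement.

(ii) Apart from the assertion of Theorem \ref{Thm_Main}, \cite[Conj.~1.2]{DS} only asks for curves of type $(d,d-1)$. Rational nodal curves are of that type \cite[Prop.~4.8]{DS}. So the conjecture holds in full.
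\end{remarks}

Section \ref{Sec_Prelim} collects the tools we need, and Theorem \ref{Thm_Main} is proved in Section \ref{Sec_Proof}. In Section \ref{Sec_Appl} we deduce Theorem \ref{Thm_Geography} and list the linear resolutions that occur for line arrangements. Section \ref{Sec_Compl} contains an example and some comments on the method. Our general reference for arrangements is \cite{OT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{Sec_Prelim}

\subsection{Line arrangements}

Let $S=\CC[x,y,z]$ and let $\Ac$ be a non-empty finite set of lines in $\PP^2(\CC)$. For $H\in\Ac$ let $\alpha_H$ be an equation of $H$. We call $\Ac$ \emph{rational} if all its lines are defined over $\QQ$. The module of logarithmic derivations of $\Ac$ is
\[
D(\Ac):=\{\theta\in \operatorname{Der}(S)\mid \theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\Ac\}.
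\]
It is graded by the degree of the coefficients and contains the Euler derivation $\theta_E$. The quotient $D_0(\Ac):=D(\Ac)/S\theta_E$ is isomorphic to the module of Jacobian syzygies of $\prod_H\alpha_H$. Thus $r(\Ac)$ is the least degree of a homogeneous element of $D(\Ac)\setminus S\theta_E$.

The \emph{multiplicity} $m_P$ of a point $P$ is the number of lines of $\Ac$ through $P$. Multiplying the constant derivation given by $P$ with the equations of the lines that miss $P$, we get the well-known bound
\begin{equation}
\label{Eq_Point}
r(\Ac)\le|\Ac|-m_P.
\end{equation}
We have $\tau(\Ac)=\sum_P(m_P-1)^2$ and $\binom{|\Ac|}{2}=\sum_P\binom{m_P}2$, where $P$ runs through the intersection points of $\Ac$. It is convenient to work with
\[
\varepsilon(\Ac):=\sum_P\binom{m_P-1}{2}=\tau(\Ac)-\binom{|\Ac|}{2}.
\]
With $h=d-r-2$, expanding the binomial coefficients gives
\begin{equation}
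\label{Eq_TauMax}
\tau_{\max}(d,r)-\binom d2=
\begin{cases}
\binom{h+1}2+\binom r2 & \text{if } r\le h+1,\\
hr & \text{if } r\ge h+1.
\end{cases}
\end{equation}
Here $r\ge d/2$ is equivalent to $r\ge h+2$, and also to $d\ge 2h+4$.

\subsection{Addition of lines}

As in \cite{Sti}, the \emph{excess} of a line $H\notin\Ac$ is
\[
\exc_\Ac(H):=|\Ac|-|\{H\cap H'\mid H'\in\Ac\}|=\sum_{P\in H}(m_P-1),
\]
where the sum is over the intersection points of $\Ac$ on $H$. Clearly,
\begin{equation}
\label{Eq_AddEps}
\varepsilon(\Ac\cup\{H\})=\varepsilon(\Ac)+\exc_\Ac(H).
\end{equation}
The following lemma is a form of \cite[Thm.~3.3]{ADS}. We include the short argument.

\begin{lemma}
\label{Lem_Add}
Let $h\ge0$. If $r(\Ac)\ge|\Ac|-h-2$ and $\exc_\Ac(H)\le h$, then $r(\Ac\cup\{H\})\ge|\Ac|-h-1$.
\end{lemma}

\begin{proof}
The line $H$ meets $\Ac$ in $n_H\ge|\Ac|-h$ points. The module of logarithmic derivations of these points on $H$ has a basis consisting of the Euler derivation and a derivation of degree $n_H-1$. Let $\theta\in D(\Ac\cup\{H\})$ be homogeneous of degree at most $|\Ac|-h-2\le n_H-2$. Its restriction to $H$ is then a multiple of the Euler derivation. Hence $\theta=g\theta_E+\alpha_H\theta'$ with $g\in S$ and $\theta'\in D(\Ac)$ of degree less than $r(\Ac)$. So $\theta'$ and $\theta$ lie in $S\theta_E$.
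\end{proof}

\begin{definition}
Fix an integer $h\ge 0$. An arrangement $\Ac$ is \emph{admissible} if it has a point of multiplicity $h+2$ and $r(\Ac)=|\Ac|-h-2$. It is \emph{tight} if in addition $\varepsilon(\Ac)=h\,r(\Ac)$.
\end{definition}

By \eqref{Eq_TauMax}, a tight arrangement of $d\ge 2h+4$ lines is maximal Tjurina of type $(d,d-h-2)$. A line of excess at most $h$ contains no point of multiplicity $h+2$. So \eqref{Eq_Point}, \eqref{Eq_AddEps} and Lemma \ref{Lem_Add} yield the following, cf.~\cite[Prop.~4.3]{ADS}.

\begin{corollary}
\label{Coro_Add}
Adding a line of excess at most $h$ preserves admissibility. Adding a line of excess $h$ preserves tightness.
\end{corollary}

From now until the end of Section \ref{Sec_Proof} we assume that $h\ge1$, unless stated otherwise. We identify the complement of the line $H_\infty=\{z=0\}$ with the affine plane with coordinates $x,y$.

\begin{definition}
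Let $c\ge2$. A \emph{$c$-web} is an arrangement which consists of $H_\infty$ and of $c$ classes of parallel affine lines with distinct directions, such that each class has $h$ or $h+1$ lines and at least one class has $h+1$ lines.

A \emph{ladder} for a $c$-web $\Ac$ is a set of parallel affine lines $H_1,\dots,H_h$, in a direction that does not occur in $\Ac$, such that $\exc_\Ac(H_j)=j$ for all $j$.
\end{definition}

Part (1) of the next lemma is essentially Sticlaru's hub lemma \cite[Lem.~4.1]{Sti}.

\begin{lemma}
\label{Lem_Ladder}
Let $\Ac$ be a tight rational $c$-web with a rational ladder $\Lc$.
\begin{enumerate}[(1)]
\item $\Ac\cup\Lc$ is a tight $(c+1)$-web.
\item Let $c(h+1)+1<d\le(c+1)(h+1)+1$ and $0\le\delta\le h$. Then there is an admissible rational arrangement of $d$ lines with $\varepsilon=h(d-h-2)-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0,L_1,\dots$ be distinct lines in the direction of $\Lc=\{H_1,\dots,H_h\}$, and add them to $\Ac$ in this order. When $L_k$ is added, its point at infinity has multiplicity $k+1$, so its excess is $\exc_\Ac(L_k)+k$. Taking $L_k=H_{h-k}$, we get (1) from Corollary \ref{Coro_Add}.

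For (2), first add a general rational line to each class of $\Ac$ that has only $h$ lines. These lines have excess $h$ and do not alter the excess of the $H_j$. So we may assume that $|\Ac|=c(h+1)+1$. Then $i:=d-|\Ac|$ lies between $1$ and $h+1$. Write
\[
\sum_{k=0}^{i-1}(h-k)-\delta=e_0+\dots+e_{i-1}\quad\text{with } 0\le e_k\le h-k,
\]
choosing $e_0,e_1,\dots$ in turn as large as possible. The non-zero $e_k$ are distinct. Let $L_k=H_{e_k}$ if $e_k>0$, and let $L_k$ be a general rational line in the direction of $\Lc$ otherwise. Now apply Corollary \ref{Coro_Add} and \eqref{Eq_AddEps}.
\end{proof}

\subsection{Radon sets}

Let $\Pi$ be the space of polynomials in $x,y$ of degree at most $h-1$. Its dimension is $N:=\binom{h+1}2$. By a \emph{Radon set} we mean a set of $N$ points on $h$ parallel lines which contain $1,2,\dots,h$ of the points, respectively. The following observation is classical in interpolation theory \cite{Rad}, \cite{CS}.

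\begin{lemma}
\label{Lem_Radon}
A polynomial in $\Pi$ which vanishes on a Radon set is zero.
\end{lemma}

\begin{proof}
It vanishes on the line with $h$ points. Divide by the equation of this line and use induction on $h$.
\end{proof}

A \emph{block} of \emph{length} $l\ge0$ is given by a non-constant affine function $u$ on the plane. It consists of the lines $u=0,1,\dots,l-1$, and we denote it by $u$ again. The function $l-1-u$ gives the same lines. We write $\ell_u$ for the linear part of $u$. For pairwise non-parallel blocks $u,v,w$, let $T(u,v,w)$ be the set of points that lie on a line of each of them. Throughout we put
\[
n:=\lceil h/2\rceil\quad\text{and}\quad f:=\lfloor h/2\rfloor .
\]

\begin{lemma}
\label{Lem_Patterns}
Let $u,v,w$ be blocks, each of length $h$ or $h+1$, and let $a,b,a',b'$ be blocks of lengths $n,f,n,f+1$, respectively. Each of the following is a Radon set on the lines $w=0,\dots,h-1$, provided that the unions are disjoint:
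\begin{enumerate}
\item[(R1)] $T(u,v,w)$, if $u+v+w=h-1$;
\item[(R2)] $T(u,v,w)$, if $u+v=2w$ and the lengths of $u$ and $v$ differ;
\item[(R3)] $T(a,a',w)\cup T(b,b',w)$, if $a-a'=b-b'=w-f$;
\item[(R4)] $T(a,b,w)\cup T(a',b',w)$, if $a-b=a'-b'=w-f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (R1) the line $w=j$ carries $h-j$ points. In (R2) it carries $2j+1$ points if $2j<h$, and $2(h-j)$ points otherwise. In (R3) the line $w=f+j$ carries
\begin{align*}
(n-j)+(f-j)&=h-2j&&\text{points for }0\le j<n,\\
(n+j)+(f+1+j)&=h+1+2j&&\text{points for }-f\le j<0.
\end{align*}
In (R4) it carries $2(n-j)$ points for $n-f\le j<n$, and $2(j+f)+1$ points for $-f\le j<n-f$. In each case the numbers for $w=0,\dots,h-1$ are $1,\dots,h$ in some order, and the line $w=h$ carries no point.
\end{proof}

The sets in (R1) and (R2) are the familiar triangular and checkerboard nodes.

It is sometimes simpler to use \emph{centered} blocks. A centered block $u$ of length $l$ consists of the lines $u=j-\frac{l-1}2$ with $j=0,\dots,l-1$, so that $u$ and $-u$ give the same lines. After changing signs and shifting, (R1) and (R2) take the following form.

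\begin{corollary}
\label{Coro_Centered}
Let $u,v,w$ be centered blocks, each of length $h$ or $h+1$. Then $T(u,v,w)$ is a Radon set on lines of $w$ if one of the following holds for some choice of signs:
\begin{enumerate}
\item[(C1)] $\pm u\pm v\pm w=(h-1+e)/2$, where $e$ of the three blocks have length $h+1$;
\item[(C2)] $\pm u\pm v\pm 2w=1/2$, and the lengths of $u$ and $v$ differ.
\end{enumerate}
\end{corollary}

Finally, here is a way to exclude triple points. For a prime $\pi$ let $\ZZ_{(\pi)}$ be the ring of rational numbers with denominator prime to $\pi$. For $u=\alpha x+\beta y+\gamma$ with $\alpha,\beta,3\gamma\in\ZZ_{(3)}$, let $\bar u\in\FF_3^3$ be the reduction of $(\alpha,\beta,3\gamma)$.

\begin{lemma}
\label{Lem_Mod3}
If three such functions $u,v,w$ take values in $\frac12\ZZ$ at a common point, then $\bar u,\bar v,\bar w$ are linearly dependent.
\end{lemma}

\begin{proof}
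Otherwise the matrix with the three rows $(\alpha,\beta,3\gamma)$ is invertible over $\ZZ_{(3)}$. The common point $(x,y)$ would then satisfy $(x,y,\frac13)\in\ZZ_{(3)}^3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{Thm_Main}}
\label{Sec_Proof}

In view of Lemma \ref{Lem_Ladder}, we have to find a tight $c$-web with a ladder for every $c\ge2$. We first derive a criterion for tightness. Then we treat in turn the cases $c\le5$, $c=6$, $c\in\{7,8\}$ and $c\ge9$.

\subsection{A criterion for tightness}

Let $\Ac$ be a $c$-web. For $1\le i\le c$ fix a non-zero linear form $\ell_i$ in $x,y$ which is constant on each line of the $i$th class. A \emph{relation} is a vector $\rho\in\CC^c$ with $\sum_i\rho_i\ell_i=0$. Write $[\ell,\ell']$ for the determinant of two linear forms. An affine triple point $P$ on lines of the classes $i<j<k$ determines a relation $\rho(P)$, whose non-zero entries are
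\[
\rho(P)_i=[\ell_j,\ell_k],\qquad\rho(P)_j=[\ell_k,\ell_i],\qquad\rho(P)_k=[\ell_i,\ell_j].
\]
Up to a scalar, it is the only relation among these three classes.

\begin{theorem}
\label{Thm_Criterion}
Let $\Ac$ be a $c$-web. Suppose that
\begin{enumerate}[(1)]
\item every affine point has multiplicity at most $3$;
\item the set $T$ of affine triple points is a disjoint union of $c-2$ Radon sets $T_1,\dots,T_{c-2}$;
\item there are linearly independent relations $\rho^1,\dots,\rho^{c-2}$ such that, for all $j$ and all $P\in T_j$, a multiple of $\rho(P)$ lies in $\rho^j+\langle\rho^1,\dots,\rho^{j-1}\rangle$.
\end{enumerate}
Then $\Ac$ is tight.
\end{theorem}

\begin{proof}
Let $d=|\Ac|$ and let $n_i\in\{h,h+1\}$ be the size of the $i$th class. Then $\binom{n_i}2=hn_i-N$, and so
\[
\varepsilon(\Ac)=\sum_i\binom{n_i}2+(c-2)N=h(d-1)-2N=h(d-h-2).
\]
There is a point of multiplicity $h+2$ at infinity. By \eqref{Eq_Point}, it remains to prove that $r(\Ac)\ge d-h-2$.

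Consider the linear map
\[
\Phi\colon\Pi^c\to\CC^T,\qquad(G_1,\dots,G_c)\mapsto\Big(\sum_i\rho(P)_i\,G_i(P)\Big)_{P\in T}.
\]
Let $(G_i)$ be in its kernel. By (3), Lemma \ref{Lem_Radon} and induction on $j$, the polynomial $\sum_i\rho^j_iG_i$ vanishes on $T_j$ and hence is zero. As the $\rho^j$ are independent, we get $\dim\ker\Phi\le2N$. Since $|T|=(c-2)N$, the map $\Phi$ is surjective.

Now let $\theta\in D(\Ac)$ be homogeneous of degree $e\le d-h-3$. After subtracting a multiple of $\theta_E$ we have $\theta(z)=0$, and we must show that $\theta=0$. Putting $z=1$, we regard $\theta$ as a polynomial vector field of degree at most $e$ which is tangent to the affine lines of $\Ac$. It vanishes at every affine intersection point. At $P\in T$ its linear part preserves three directions, so it is a scalar $\lambda_P$.

Write the affine lines of $\Ac$ as $\ell_i-\mu=0$. Let $Q$ be the product of these equations, and let $Q_P$ be the product of those that do not vanish at $P$. For $P\in T$ on the classes $i,j,k$ put
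\[
\sigma_P:=\frac{\lambda_P}{\rho(P)_i\,\rho(P)_j\,\rho(P)_k\,Q_P(P)}.
\]
We claim that
\begin{equation}
\label{Eq_Stress}
\sum_{P\in T}\sigma_P\,\rho(P)_i\,G(P)=0\qquad\text{for all }1\le i\le c\text{ and }G\in\Pi.
\end{equation}
This is an instance of the Euler--Jacobi formula, which we check directly. Fix $i$ and choose a linear form $\xi$ with $[\ell_i,\xi]=1$. Write $Q=q(\ell_i)R$, where $q(\ell_i)$ is the product of the equations of the $i$th class. Then $R$ is a product of $M:=d-1-n_i$ affine functions of $\ell_i$ and $\xi$, each of which involves $\xi$. Expand $G\,\theta(\xi)/R$ in descending powers of $\xi$. The coefficient of $\xi^{-1}$ is a polynomial $\psi(\ell_i)$ of degree at most
\[
(h-1)+e-M+1\le n_i-2.
\]
By Lagrange interpolation, $\sum_{q(\mu)=0}\psi(\mu)/q'(\mu)=0$.

On the other hand, $\psi(\mu)$ is the sum of the residues of $G\,\theta(\xi)\,d\xi/R$ at the affine points of the line $\ell_i=\mu$. There is no pole at a double point of $\Ac$, because $\theta$ vanishes there. Let $P$ be a triple point on this line, and let $j,k$ be its other two classes. Along the line, $\theta(\xi)$ is $\lambda_P(\xi-\xi(P))$ up to terms of higher order, and $\ell_j-\ell_j(P)=[\ell_i,\ell_j](\xi-\xi(P))$, and similarly for $k$. So the residue at $P$, divided by $q'(\mu)$, is
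\[
\frac{G(P)\,\lambda_P}{[\ell_i,\ell_j]\,[\ell_i,\ell_k]\,Q_P(P)}=-\sigma_P\,\rho(P)_i\,G(P).
\]
This proves \eqref{Eq_Stress}.

By \eqref{Eq_Stress}, the vector $(\sigma_P)$ annihilates the image of $\Phi$. Hence $\lambda_P=0$ for all $P\in T$. It follows that on each line of the $i$th class, $\theta(\xi)$ is divisible by the restriction of $R$, which has degree $M\ge d-h-2>e$. So $\theta(\xi)$ vanishes on this line, and so does $\theta(\ell_i)$. Thus $\theta$ vanishes on $d-1>e$ lines, whence $\theta=0$.
\end{proof}

\subsection{At most five classes}

In this range the addition of ladders suffices. We keep them apart by parity.

\begin{proposition}
\label{Prop_Five}
For $2\le c\le5$ there is a tight rational $c$-web with a rational ladder.
\end{proposition}

\begin{proof}
Let $\Gc$ consist of $H_\infty$, the block $x$ of length $h+1$ and the block $y$ of length $h$. This is a tight $2$-web, by Theorem \ref{Thm_Criterion}. By (R2), the lines $x+y=2i$ with $0\le i\le h-1$ form a ladder $\Lc_1$ for $\Gc$.

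We show next that $\Gc\cup\Lc_1$ has a ladder $\Lc_2$ among the lines
\[
W_j\colon\ 3x+y=2j\qquad(j\in\ZZ).
\]
Use $x$ as a coordinate on $W_j$. This line meets the block $x$ in $I=\{0,\dots,h\}$ and meets $\Lc_1$ in $J=\{j-h+1,\dots,j\}$. So its excess is
\begin{equation}
\label{Eq_ExcW}
|I\cap J|+|\{x\in I\cup J\mid 0\le 2j-3x\le h-1\}|.
\end{equation}
Write $h=3g+e$ with $e\in\{0,\pm1\}$. For $1\le k\le g$ take $j=3k-2-h$, which is negative. Then $I$ contributes nothing to \eqref{Eq_ExcW}, and $x=j-i\in J$ contributes exactly if $0\le i\le k-1$. So the excess is $k$.

Now let $0\le j\le 2h-1$. Every integer $x$ for which $y=2j-3x$ lies in $[0,h-1]$ belongs to $I\cup J$. Indeed, if $x<0$ or $x>h$, then $j-x=(x+y)/2$ lies in $[0,h-1]$. So the second term of \eqref{Eq_ExcW} counts the $y\in\{0,\dots,h-1\}$ with $y\equiv2j\pmod 3$. It equals $g$, unless $e=1$ and $j\equiv0$, or $e=-1$ and $j\equiv1\pmod3$. For $1\le k\le h$, both $j=k-1$ and $j=2h-k$ give $|I\cap J|=k$. Their sum $2h-1$ is congruent to $1$ if $e=1$ and to $0$ if $e=-1$, so they are not both exceptional. Hence the excess $g+k$ occurs as well, and $\Lc_2$ exists.

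Let $\iota$ be the reflection $(x,y)\mapsto(h-x,y)$ if $h$ is odd, and $(x,y)\mapsto(x,h-1-y)$ if $h$ is even. It preserves $\Gc$. Call a point of $\ZZ_{(2)}^2$ even or odd according to the parity of $x+y$. Then $\iota$ exchanges even and odd points. Call the lines of $\Lc_1\cup\Lc_2$ even, and their images under $\iota$ odd. An even line contains no odd point, and its affine intersections with the lines of $\Gc$ and with the other even lines are even points. The same holds with even and odd interchanged. Hence the intersection of an even and an odd line lies on no third line of $\Gc\cup\Lc_1\cup\Lc_2\cup\iota\Lc_1\cup\iota\Lc_2$.

So even lines do not affect the excess of odd lines, and vice versa. Consequently, each of $\Lc_1$, $\iota\Lc_1$, $\Lc_2$, $\iota\Lc_2$ is a ladder for the union of $\Gc$ and the preceding ones. The result follows from Lemma \ref{Lem_Ladder}(1).
\end{proof}

\subsection{Six classes}

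Here we use the six directions of the root system of type $G_2$.

\begin{proposition}
\label{Prop_Six}
There is a tight rational $6$-web with a rational ladder.
\end{proposition}

\begin{proof}
Let $\eta=1$ if $h\equiv3\pmod5$, and $\eta=-1$ otherwise. Choose $\delta\in\{\pm\frac12\}$ such that
\[
\kappa:=(h-1+\eta-4\delta)/6\notin\ZZ_{(3)}.
\]
Let $\Ac$ consist of $H_\infty$ and the centered blocks
\begin{align*}
u_1&=x,& u_2&=y,& u_3&=\kappa-x-y,\\
v_1&=2u_1+u_3+\delta,& v_2&=2u_2+u_1+\delta,& v_3&=2u_3+u_2-\eta/2,
\end{align*}
where the $u_i$ have length $h+1$ and the $v_i$ have length $h$. Put $w:=u_1-v_3$. The linear parts of $v_1,v_2,v_3,w$ are $x-y$, $x+2y$, $-2x-y$, $3x+y$. So $\Ac$ is a $6$-web and the direction of $w$ does not occur in it.

The vectors $\bar u_1,\bar u_2,\bar u_3$ form a basis of $\FF_3^3$, and
\[
\bar v_1=\bar u_3-\bar u_1,\qquad\bar v_2=\bar u_1-\bar u_2,\qquad\bar v_3=\bar u_2-\bar u_3 .
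\]
By Lemma \ref{Lem_Mod3}, the only triples of blocks that can have a common point are
\[
\{u_1,u_3,v_1\},\quad\{u_1,u_2,v_2\},\quad\{u_2,u_3,v_3\},\quad\{v_1,v_2,v_3\}.
\]
In particular, no affine point lies on four lines. The first three triples give Radon sets by (C2). So does the last one by (C1), since $v_1+v_2+v_3=(h-1)/2$. The first three relations express the $\ell_{v_i}$ in terms of the $\ell_{u_i}$, and modulo these the last one reads $3(\ell_{u_1}+\ell_{u_2}+\ell_{u_3})=0$. So the four relations are independent, and $\Ac$ is tight by Theorem \ref{Thm_Criterion}.

We look for a ladder among the lines $w=t$ with $t\in\frac12+\ZZ$. The vector $\bar w=\bar u_1-\bar u_2+\bar u_3$ lies in the span of just two pairs of the six vectors above, namely $\{\bar u_1,\bar v_3\}$ and $\{\bar u_3,\bar v_2\}$. By Lemma \ref{Lem_Mod3}, the excess of the line $w=t$ is therefore the number of its points that lie on $u_1$ and $v_3$, plus the number of its points that lie on $u_3$ and $v_2$. The first number is $\max(0,h+\frac12-|t|)$. Since $w+5u_3+2v_2=\frac{h-1}2+\eta$, the second number is
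\[
\nu(s):=|\{(i,j)\in\ZZ^2\mid 0\le i\le h,\ 0\le j\le h-1,\ 5i+2j=s\}|,
\]
where $s:=4h-\frac32+\eta-t$. We index the lines by $s\in\ZZ$ and put
\[
\alpha:=3h-2+\eta,\qquad\beta:=5h-1+\eta.
\]
The first number is then $0$ for $s\le\alpha$, and it is $k$ for $s=\alpha+k$ and for $s=\beta-k$, where $0\le k\le h$.

Write $h=5g+e$ with $0\le e\le4$. For $1\le k\le g$ and $s=10(k-1)$ we have $s<\alpha$ and $\nu(s)=k$. So the excess $k$ occurs.

For $\alpha\le s\le\beta$ and $0\le j\le h-1$ we have $0\le s-2j\le5h$. Thus in this range $\nu(s)$ counts the $j$ with $2j\equiv s\pmod5$. It is $g+1$ if $s$ lies in
\[
\Sigma:=\{2j\mid 0\le j<e\}\subseteq\ZZ/5\ZZ,
\]
and it is $g$ otherwise. Suppose that the excess $g+k$ does not occur, where $1\le k\le h$. Looking at $s=\alpha+k$, $\alpha+k-1$, $\beta-k$ and $\beta-k+1$, we find that
\[
\alpha+k\in\Sigma_-:=\Sigma\setminus(\Sigma+1)\quad\text{and}\quad\beta-k\in\Sigma_+:=\Sigma\setminus(\Sigma-1).
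\]
Hence $e\ne0$ and $\alpha+\beta\equiv3e+2+2\eta$ lies in $\Sigma_-+\Sigma_+$. Table \ref{Tab_Mod5} shows that this is impossible. So $\Ac$ has a ladder.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllllc}\hline
$e$ & $\Sigma$ & $\Sigma_-$ & $\Sigma_+$ & $\Sigma_-+\Sigma_+$ & $\alpha+\beta$\\ \hline
$1$ & $\{0\}$ & $\{0\}$ & $\{0\}$ & $\{0\}$ & $3$\\
$2$ & $\{0,2\}$ & $\{0,2\}$ & $\{0,2\}$ & $\{0,2,4\}$ & $1$\\
$3$ & $\{0,2,4\}$ & $\{2,4\}$ & $\{0,2\}$ & $\{1,2,4\}$ & $3$\\
$4$ & $\{0,1,2,4\}$ & $\{4\}$ & $\{2\}$ & $\{1\}$ & $2$\\ \hline
\end{tabular}
\medskip
\caption{Residues modulo $5$ in the proof of Proposition \ref{Prop_Six}.}
\label{Tab_Mod5}
\end{table}

\subsection{Seven and eight classes}

The next construction combines the primes $2$ and $3$.

\begin{proposition}
\label{Prop_Seven}
For $c=7$ and $c=8$ there is a tight rational $c$-web with a rational ladder.
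\end{proposition}

\begin{proof}
Let $\gamma=0$ if $h$ is even and $\gamma=-\frac12$ if $h$ is odd. Consider the centered blocks
\begin{align*}
u_1&=x,& u_2&=y,& u_3&=2x+y+\tfrac13,\\
u_4&=2x+3y+\tfrac56,& u_5&=4x+3y+\tfrac13,& u_6&=3x+2y+\tfrac16,\\
u_7&=6x+5y-\tfrac16,& u_8&=2x+2y+\gamma,& u_9&=u_4+u_8-\tfrac h2,
\end{align*}
where $u_1,u_4,u_7$ have length $h+1$ and the others have length $h$. They are pairwise non-parallel. We have
\begin{equation}
\label{Eq_Seven}
\begin{gathered}
u_4-u_3-2u_2=u_4-u_5+2u_1=2u_3-u_1-u_6=\tfrac12,\\
2u_6+u_2-u_7=2u_5-u_3-u_7=\tfrac12,
\end{gathered}
\end{equation}
as well as $2u_8+u_3-u_7=\pm\frac12$ and $u_4+u_8-u_9=\frac h2$. Write $ijk$ for the triple $\{u_i,u_j,u_k\}$. By Corollary \ref{Coro_Centered}, each of the triples
\begin{equation}
\label{Eq_Triples}
234,\quad145,\quad136,\quad267,\quad357,\quad378,\quad489
\end{equation}
gives a Radon set. We claim that no other triple has a common point.

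View the $\bar u_i$ as points of the projective plane over $\FF_3$. Then $\bar u_1,\bar u_2,\bar u_8$ are the points at infinity in the directions $(1,0)$, $(0,1)$, $(1,1)$, and
\[
\bar u_3=(2,1),\ \ \bar u_4=(2,0),\ \ \bar u_5=(1,0),\ \ \bar u_6=(0,1),\ \ \bar u_7=(0,2),\ \ \bar u_9=(1,2).
\]
The lines which contain at least three of these points are
\[
145,\quad136,\quad179,\quad234,\quad259,\quad267,\quad128,\quad3578,\quad4689.
\]
By Lemma \ref{Lem_Mod3}, eight triples remain to be excluded. Writing $\ell_i$ for the linear part of $u_i$, their relations are
\begin{equation}
\label{Eq_Parity}
\begin{aligned}
\ell_8&=2\ell_1+2\ell_2,&\ell_8&=\ell_5-\ell_3,&\ell_8&=\ell_7-\ell_5,&5\ell_8&=2\ell_4+2\ell_6,\\
\ell_9&=\ell_7-2\ell_1,&\ell_9&=\ell_5+2\ell_2,&5\ell_9&=7\ell_4+2\ell_6,&7\ell_8&=2\ell_6+2\ell_9.
\end{aligned}
\end{equation}
Evaluate the $\ell_i$ at $(x-\frac h2,\,y-\frac{h-1}2)$. On the lines of the block $u_i$, the value of $\ell_i$ is congruent modulo $\ZZ$ to
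\[
0,\quad0,\quad-\tfrac13,\quad\tfrac23,\quad-\tfrac13,\quad\tfrac13,\quad\tfrac23,\quad\tfrac12,\quad\tfrac23+\tfrac12
\]
for $i=1,\dots,9$, respectively. So it lies in $\ZZ_{(2)}$ for $i\le7$ and in $\frac12+\ZZ_{(2)}$ for $i=8,9$. At a common point of one of the eight triples, the right side of the corresponding equation in \eqref{Eq_Parity} would lie in $\ZZ_{(2)}$ and the left side would not. This proves the claim. In particular, no affine point lies on four of the blocks.

Let $\Ac$ be the $7$-web formed by $H_\infty$ and $u_1,\dots,u_7$. Its affine triple points are the five Radon sets given by \eqref{Eq_Seven}. The first four relations express $\ell_4,\dots,\ell_7$ in terms of $\ell_1,\ell_2,\ell_3$, and modulo these the fifth reads $3(2\ell_1+\ell_2-\ell_3)=0$. So $\Ac$ is tight by Theorem \ref{Thm_Criterion}. By the last two entries of \eqref{Eq_Triples}, $u_8$ is a ladder for $\Ac$, and $u_9$ is a ladder for $\Ac\cup u_8$. The latter web is tight by Lemma \ref{Lem_Ladder}(1).
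\end{proof}

\subsection{Nine or more classes}
\label{SSec_Frames}

We return to blocks with values $0,1,2,\dots$. Let $p$ and $g$ be non-parallel blocks of length $h$ or $h+1$. A \emph{frame} $\Fc_g$ on $(p,g)$ consists of four blocks
\[
a_g,\qquad b_g=a_g-p+f,\qquad a'_g=a_g-g+f,\qquad b'_g=a_g-p-g+2f
\]
of lengths $n,f,n,f+1$, where $a_g$ has linear part $(\ell_p+\ell_g)/2$. \emph{The constant term of $a_g$ is arbitrary.} The blocks $a_g$ and $b_g'$ have opposite linear parts, and so do $b_g$ and $a_g'$. Thus, for a general constant term, a frame consists of a class of $h+1$ lines and a class of $h$ lines, with linear forms $\ell_g+\ell_p$ and $\ell_g-\ell_p$. It satisfies
\begin{equation}
\label{Eq_Frame}
a_g-b_g=a'_g-b'_g=p-f\quad\text{and}\quad a_g-a'_g=b_g-b'_g=g-f,
\end{equation}
as in (R4) and (R3). The \emph{link} from a frame on $(p,g)$ to a frame on $(p,\tilde g)$ is the block of length $h$ given by
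\begin{equation}
\label{Eq_Link}
a_g-a'_{\tilde g}+f=b_g-b'_{\tilde g}+f.
\end{equation}
This is again as in (R3). The linear part of the link is $(\ell_g+\ell_{\tilde g})/2$.

We now define an infinite supply of blocks, depending on parameters $t_0,t_1,t_2,\dots$. There are eight \emph{basic blocks},
\begin{align*}
p&=3x,& u&=y,& s&=p+2u-(h-1),& w&=x+y+t_0,\\
v&=s-w-1,& q_0&=(u+w)/2,& k_1&=q_0+s,& k_2&=k_1+p,
\end{align*}
where $u$ and $s$ have length $h+1$ and the others have length $h$. We have
\begin{equation}
\label{Eq_Basic}
\begin{gathered}
s+(h-1-p)=2u,\qquad (h-s)+w+v=h-1,\qquad u+w=2q_0,\\
q_0+s+(h-1-k_1)=h-1,\qquad k_1+p+(h-1-k_2)=h-1,
\end{gathered}
\end{equation}
and each of these identities is as in (R1) or (R2).

Let $\Fc_u$ be the frame on $(p,u)$ with $a_u=(3x+y)/2+t_1$. Let $\Fc_v$ be the frame on $(p,v)$ with $a'_v=a_u-w+f$. This has the required linear part, because $\ell_w=(\ell_u+\ell_v)/2$. Thus $w$ is the link from $\Fc_u$ to $\Fc_v$. For $j\ge0$, define recursively $\Fc_{q_j}$ to be the frame on $(p,q_j)$ with
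\[
a'_{q_j}=(\ell_p-\ell_{q_j})/2+t_{j+2},
\]
and $q_{j+1}$ to be the link from $\Fc_u$ to $\Fc_{q_j}$.

By the \emph{ratio} of a function $\alpha x+\beta y+\cdots$ we mean $\alpha/\beta$. The ratios of the blocks outside the frames are
\begin{equation}
\label{Eq_Ratios}
\begin{array}{cccccccc}
p&u&q_j&w&k_1&s&v&k_2\\ \hline
\infty&0&2^{-j-1}&1&7/6&3/2&2&13/6
\end{array}
\end{equation}
If $g\in\{u,v,q_0,q_1,\dots\}$ has ratio $\zeta$, then the two classes of $\Fc_g$ have the ratios $\zeta+3\in[3,5]$ and $\zeta-3\in[-3,-1]$. So the only parallel blocks are the two pairs within each frame.

Call a triple of blocks \emph{designated} if it occurs in one of the identities \eqref{Eq_Basic}, in \eqref{Eq_Frame} for one of our frames, or in \eqref{Eq_Link} for one of the links $w,q_1,q_2,\dots$. Thus a frame gives four designated triples and a link gives two. Distinct designated triples share at most one block.

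\begin{lemma}
\label{Lem_Generic}
Given finitely many of the blocks above, the parameters can be chosen in $\QQ$ such that no two blocks share a line and only designated triples have common points.
\end{lemma}

\begin{proof}
Each block is an affine function of $x,y,t_0,t_1,\dots$. In this proof we drop the constant terms and regard the blocks as linear forms in all these variables. In each frame, $a_g+b_g'=b_g+a_g'$ is a non-zero linear form in the $t_i$. So parallel blocks have no common line when the parameters avoid finitely many affine hyperplanes.

Three pairwise non-parallel blocks have a linear combination, with three non-zero coefficients, that does not involve $x$ and $y$. If this combination is non-zero, then the blocks have no common point when the parameters avoid finitely many further hyperplanes. Otherwise we call the triple \emph{dependent}. It suffices to show that dependent triples are designated.

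\emph{Step 1: the basic blocks.} They lie in the space with basis $p,u,w$. In the associated projective plane, $p,u,s$ are the points at infinity of slopes $0,\infty,2$, and
\[
w=(0,0),\quad v=(-1,-2),\quad q_0=(0,1),\quad k_1=(2,5),\quad k_2=(4,5).
\]
The lines joining these five points have the following slopes:
\[
\begin{array}{cccccccccc}
wv&wq_0&wk_1&wk_2&vq_0&vk_1&vk_2&q_0k_1&q_0k_2&k_1k_2\\ \hline
2&\infty&5/2&5/4&3&7/3&7/5&2&1&0
\end{array}
\]
So the collinear triples are exactly the five in \eqref{Eq_Basic}.

\emph{Step 2: the frames $\Fc_u$ and $\Fc_v$.} The coefficient of $t_1$ is $1$ in their blocks and $0$ in the basic blocks. So a dependent triple that contains one of their blocks contains at least two. The difference of two non-parallel blocks of a frame $\Fc_g$ is $\pm p$ or $\pm g$. The difference of a block of $\Fc_u$ and a block of $\Fc_v$ is
\begin{equation}
\label{Eq_Cross}
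w+ep-e'u-e''v\qquad\text{with } e\in\{0,\pm1\},\ e',e''\in\{0,1\}.
\end{equation}
In the plane of Step 1 this is the point $(e,-e')$ if $e''=0$, and $(\frac{e-1}2,-1-\frac{e'}2)$ if $e''=1$. It coincides with a basic block only if $e=e'=e''=0$, that is, for the pairs $(a_u,a_v')$ and $(b_u,b_v')$.

If a dependent triple has exactly two blocks in $\Fc_u\cup\Fc_v$, then their difference is proportional to the third block, and so the triple is designated. If it has three, then two lie in one frame and one in the other, since a frame has only two directions. Their differences are then proportional. So a form \eqref{Eq_Cross} is proportional to $p$, $u$ or $v$, which we have just excluded.

\emph{Step 3: the frame $\Fc_{q_j}$ and the link $q_{j+1}$.} We argue by induction on $j\ge0$. The coefficient of $t_{j+2}$ is $1$ in the blocks of $\Fc_{q_j}$, it is $-1$ in $q_{j+1}$, and it is $0$ in all earlier blocks. So a new dependent triple contains at least two new blocks. If it consists of two blocks of $\Fc_{q_j}$ and an earlier block, then the latter is proportional to $p$ or $q_j$. It therefore equals $p$ or $q_j$, and the triple is designated.

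Otherwise the triple contains $q_{j+1}$. The sums of $q_{j+1}$ with $a'_{q_j}$, $b'_{q_j}$, $a_{q_j}$, $b_{q_j}$ are
\begin{equation}
\label{Eq_Sums}
a_u,\qquad b_u,\qquad a_u+q_j,\qquad b_u+q_j,
\end{equation}
with ratios $3$, $-3$, $1+2^{-j}/3$ and $-1+2^{-j}/3$. No two of them are proportional. So the triple contains just one block of $\Fc_{q_j}$, and its third member is an earlier block proportional to the corresponding form in \eqref{Eq_Sums}. The only block proportional to $a_u$ is $a_u$ itself, since $b_u'$ has the opposite linear part but the same coefficient of $t_1$. The same holds for $b_u$. These two cases give the designated triples of the link $q_{j+1}$. By \eqref{Eq_Ratios}, no block has the ratio of $b_u+q_j$, and only $k_1$ can have the ratio of $a_u+q_j$. But $k_1$ does not involve $t_1$, whereas the coefficient of $t_1$ in $a_u+q_j$ is $1$ or $2$.
\end{proof}

\begin{proposition}
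\label{Prop_Nine}
For every $c\ge9$ there is a tight rational $c$-web with a rational ladder.
\end{proposition}

\begin{proof}
Let $\Bc$ consist of $H_\infty$, the blocks $p,u,s,w,v$ and the frames $\Fc_u,\Fc_v$. Put
\[
\Cc_0:=\Bc\cup q_0\quad\text{and}\quad\Cc_{j+1}:=\Cc_j\cup\Fc_{q_j}\cup q_{j+1}.
\]
We take the following webs and ladders, where $j\ge0$, with parameters as in Lemma \ref{Lem_Generic}:
\[
\begin{array}{l|cccc}
c&9&10+3j&11+3j&12+3j\\ \hline
\text{web}&\Bc&\Cc_j&\Cc_j\cup k_1&\Cc_j\cup\Fc_{q_j}\\
\text{ladder}&q_0&k_1&k_2&q_{j+1}
\end{array}
\]
As designated triples share at most one block, no affine point lies on four lines. By Lemma \ref{Lem_Patterns}, the affine triple points fall into disjoint Radon sets. There is one for each identity in \eqref{Eq_Basic} whose blocks are present, there are two for each frame, and there is one for each link. This gives $2+4+1=7$ Radon sets for $\Bc$, and one more for each further class. So conditions (1) and (2) of Theorem \ref{Thm_Criterion} hold.

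For condition (3), use $\ell_{a_g}$ and $\ell_{b_g}$ as the linear forms of the two classes of $\Fc_g$. On each of the two Radon sets of $\Fc_g$ all points have the same relation, namely
\begin{equation}
\label{Eq_FrameRel}
\ell_{a_g}-\ell_{b_g}=\ell_p\quad\text{and}\quad\ell_{a_g}+\ell_{b_g}=\ell_g,
\end{equation}
respectively. On the Radon set of the link from $\Fc_u$ to $\Fc_g$ two relations occur. They express the linear part of the link as $\ell_{a_u}+\ell_{b_g}$ and as $\ell_{b_u}+\ell_{a_g}$, and they agree modulo \eqref{Eq_FrameRel}. So we list the Radon sets of the links last.

It remains to see that the resulting $c-2$ relations are independent. Regard them as linear equations in $c$ unknowns $X_g$, one for each class. By \eqref{Eq_FrameRel}, the unknowns of $\Fc_g$ are $(X_g\pm X_p)/2$, and so the unknown of the link from $\Fc_u$ to $\Fc_g$ is $(X_u+X_g)/2$. In particular, $X_w=(X_u+X_v)/2$. Together with
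\[
X_p+2X_u=X_s=X_v+X_w
\]
this gives $X_v=\frac23X_p+X_u$. All further unknowns are now determined recursively by $X_p$ and $X_u$. Hence the solution space has dimension at most $2$, and the relations are independent.

So the webs are tight, by Theorem \ref{Thm_Criterion}. In each case the proposed ladder has a new direction, and the intersection points of the web on its lines are double points which form a single Radon set. Hence it is indeed a ladder.
\end{proof}

Propositions \ref{Prop_Five}, \ref{Prop_Six}, \ref{Prop_Seven} and \ref{Prop_Nine} cover all $c\ge2$. We can now state our result in its precise form.

\begin{theorem}
\label{Thm_Main_sec}
Let $h\ge0$, $d\ge2h+4$ and $0\le\delta\le h$ be integers. Then there is a rational arrangement $\Ac$ of $d$ lines with a point of multiplicity $h+2$ such that
\[
r(\Ac)=d-h-2\quad\text{and}\quad\tau(\Ac)=\tau_{\max}(d,d-h-2)-\delta.
\]
\end{theorem}

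\begin{proof}
For $h=0$, start with two lines, add general rational lines and use Corollary \ref{Coro_Add}. For $h\ge1$, there is a $c\ge2$ with $c(h+1)+1<d\le(c+1)(h+1)+1$. Apply Lemma \ref{Lem_Ladder}(2) to a tight rational $c$-web with a rational ladder. In both cases the value of $\tau$ follows from \eqref{Eq_TauMax}.
\end{proof}

\begin{corollary}[Theorem \ref{Thm_Main}]
Rational maximal Tjurina line arrangements of type $(d,r)$ exist for all $d/2\le r\le d-2$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Applications}
\label{Sec_Appl}

\subsection{The possible Tjurina numbers}

We first restate the bound of \cite{NN} in our notation. It follows quickly from Lemma \ref{Lem_Add}, so we supply a proof.

\begin{proposition}[{\cite[Main Thm.~1]{NN}}]
\label{Prop_Lower}
If $r(\Ac)\le|\Ac|-h-2$ with $h\ge0$, then $\varepsilon(\Ac)\ge\binom{h+1}2$.
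\end{proposition}

\begin{proof}
We may assume that $h\ge1$. Let $\Bc\subseteq\Ac$ be a minimal non-empty subarrangement with $r(\Bc)\le|\Bc|-h-2$. Then $|\Bc|\ge h+2$. By Lemma \ref{Lem_Add} with $h-1$ in place of $h$, every $H\in\Bc$ has excess at least $h$ with respect to $\Bc\setminus\{H\}$. Deleting a line lowers the excess of any other line by at most $1$. So by \eqref{Eq_AddEps}, deleting $h$ lines from $\Bc$ lowers $\varepsilon$ by at least $h+(h-1)+\dots+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Geography}]
The inequalities are necessary, by Proposition \ref{Prop_Lower} and the bound of du Plessis and Wall. For the converse fix $h=d-r-2$, and let $E(r)$ be the right side of \eqref{Eq_TauMax}. Then
\[
E(0)=\binom{h+1}2\quad\text{and}\quad E(r)-E(r-1)=\min(r-1,h).
\]
We show by induction on $r$ that every integer in $[E(0),E(r)]$ is the value of $\varepsilon$ for an admissible rational arrangement of $r+h+2$ lines.

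For $r=0$ take $h+2$ concurrent lines. Let $r\ge1$. The values up to $E(r-1)$ are obtained by adding a general line to the arrangements for $r-1$. If $r\ge h+2$, then Theorem \ref{Thm_Main_sec} provides the remaining values.

If $r\le h+1$, start with $H_\infty$ and the lines $x=0,\dots,h$. Add the $r-1$ lines $y=0,\dots,r-2$, whose excesses are $0,\dots,r-2$. By Corollary \ref{Coro_Add} the result is admissible, with $\varepsilon=E(r-1)$. For $1\le e\le r-1$ the line $x+y=e-1$ has excess $e$, and adding it gives the value $E(r-1)+e$.
\end{proof}

The \emph{Bourbaki degree} of a line arrangement with invariants $d,r,\tau$ equals $(d-1)(d-r-1)+r^2-\tau$, see \cite{NN}. Theorem \ref{Thm_Geography} thus has the following equivalent form.

\begin{corollary}
Let $1\le r\le d-2$. The Bourbaki degrees of the arrangements $\Ac$ of $d$ lines with $r(\Ac)=r$ are exactly the integers from $0$ to $\binom r2$ if $r<d/2$, and from $\binom{2r-d+2}2$ to $\binom r2$ if $r\ge d/2$.
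\end{corollary}

\subsection{Linear resolutions}

By \cite[Thm.~3.1]{DS}, a maximal Tjurina arrangement $\Ac$ of type $(d,r)$ with $r\ge d/2$ has a minimal free resolution
\begin{equation}
\label{Eq_Steiner}
0\to S(-r-1)^{m-2}\to S(-r)^m\to D_0(\Ac)\to0,
\end{equation}
where $m=2r-d+3$. So its logarithmic bundle is a twist of a Steiner bundle, as for the arrangements in \cite{AFV}. We can now say which resolutions of this shape occur.

\begin{corollary}
Let $m\ge3$. There is a line arrangement with a minimal free resolution \eqref{Eq_Steiner} if and only if $r\ge m-1$. It can then be chosen to be rational.
\end{corollary}

\begin{proof}
Comparing first Chern classes in \eqref{Eq_Steiner} gives $d:=|\Ac|=2r-m+3$. For this $d$, the condition $m\ge3$ means $r\ge d/2$, and $r\ge m-1$ means $r\le d-2$. Now use \eqref{Eq_Point} and Theorem \ref{Thm_Main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

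\section{Complements and Examples}
\label{Sec_Compl}

The free parameter of a frame is already visible in a small case.

\begin{example}
Let $h=2$ and take a frame on the blocks $x$ and $y$ of length $2$, with $a_y=(x+y+t)/2$. Together with $H_\infty$ we get the ten lines
\begin{gather*}
z=0,\qquad x=0,\,1,\qquad y=0,\,1,\\
x+y=-t,\ t+2,\ t+4,\qquad x-y=\pm(t+2).
\end{gather*}
For $t>0$ the affine triple points are
\[
(1,-t-1),\quad(1,t+3),\quad(0,t+2)
\]
and their mirror images in the diagonal. They form two Radon sets. At infinity there are three triple points and one quadruple point. By Theorem \ref{Thm_Criterion}, every member of this family has $r=6$ and $\tau=45+12=57=\tau_{\max}(10,6)$.
\end{example}

\begin{remark}
Let $h\ge1$ and let $\Ac$ be a $c$-web with at most triple affine points. A line in a class of size $n_i$ which contains $e$ affine triple points has excess $n_i-1+e$ with respect to the other lines. So it can be the last line in a sequence of additions of excess $h$ only if $e\le1$. Theorem \ref{Thm_Criterion} imposes no condition of this kind. In particular, our proof does not decide whether the greedy addition procedure of \cite[Conj.~8.1]{Sti} always succeeds.
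\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
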